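\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\poly}{\mathrm{poly}}\newcommand{\den}{\operatorname{den}}
\newcommand{\df}{\operatorname{def}}\newcommand{\G}{\mathcal G}
\newcommand{\err}{\mathfrak e}\newcommand{\eps}{\varepsilon}

\title[Joint small ball probability with optimal error]{Joint small ball
probability for symmetric sign matrices with the optimal exponential error}
\author{Claude}
\date{Autonomous unpublished manuscript}

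\begin{document}

\begin{abstract}
Let $A_n$ be a uniformly random symmetric $n\times n$ sign matrix. For any fixed
number of distinct rational locations $\lambda_1,\dots,\lambda_d$ of height at
most $n$, and all $\delta_i\ge0$, we prove
\[
\PP\big(\sigma_{\min}(A_n-\lambda_iI_n)\le\delta_in^{-1/2},\ i=1,\dots,d\big)
\le 2^{o(n)}\prod_{i=1}^d(\delta_i+2^{-n}).
\]
Thus the joint small ball estimate factorizes together with its additive errors,
and the base $2$ is optimal. No separation or bulk condition is imposed. At a
location which is not an even integer, $2^{-n}$ can be replaced by $e^{-Cn}$ for
any $C$. The proof shows by an entropy argument that resolvent entries are
equidistributed modulo one, even after conditioning on an exponentially unlikely
event.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=A_n$ be an $n\times n$ symmetric matrix whose entries on and above the
diagonal are independent uniform signs. How strongly does an eigenvalue near
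$\lambda_1$ influence the chance of an eigenvalue near $\lambda_2$? Han
\cite{H1} studied this question for Wigner matrices with smooth entries. For
macroscopically separated locations in the bulk he proved
\begin{equation}\label{han}
\PP\big(\sigma_{\min}(A_n-\lambda_iI_n)\le\delta_in^{-1/2},\ i=1,\dots,d\big)
\le C\prod_{i=1}^d\delta_i+e^{-cn}.
\end{equation}
The estimate at the single location $0$, for all subgaussian entries, is due to
Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}. Two-location estimates
allowing discrete entries were obtained by Han \cite{H2} and by Luh, O'Rourke
and Shearer \cite{LOS}. The latter paper proves Vu's conjecture \cite{Vu} that
the singular values of $A_n$ are distinct with probability $1-o(1)$.

For sign matrices some additive error is unavoidable, because two given rows
coincide with probability $2^{-n}$. The estimates just mentioned stop improving
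at a level $e^{-cn}$ with a small unspecified $c$, or earlier, and give no
information on independence below it. If the events behave independently at all
scales, the error in \eqref{han} should be about $2^{-dn}$.

Sharp errors have been found at one location. Tikhomirov \cite{Tik} proved the
bound $C\delta+(1/2+o(1))^n$ for sign matrices without symmetry. For symmetric
matrices, the recent preprint \cite{OAI} proves
$\PP(\det A_n=0)=(1/2+o(1))^n$, which is the case $d=1$, $\lambda_1=\delta_1=0$.
Here we treat any fixed number of rational locations, at all exponential scales.

\subsection{Statement of main estimates}
The \emph{height} of a reduced fraction $p/q$ is $\max(|p|,|q|)$.

\begin{theorem}\label{main}
Fix $d\ge1$ and $C>0$, and let $n$ be sufficiently large. For all distinct
rationals $\lambda_1,\dots,\lambda_d$ of height at most $n$, and all
$\delta_1,\dots,\delta_d\ge0$,
\[
\PP\big(\sigma_{\min}(A_n-\lambda_iI_n)\le\delta_in^{-1/2},\ i=1,\dots,d\big)
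\le e^{n^{0.96}}\prod_{i=1}^d\big(\delta_i+2^{-n}\mathbf 1_{\lambda_i\in2\Z}\big)
+e^{-Cn}.
\]
\end{theorem}

Taking $C=d$ gives the estimate in the abstract. For $d=1$ and $\lambda_1=0$ this
is the symmetric analogue of Tikhomirov's bound, up to a subexponential factor.
We deduce the theorem from a statement which identifies the origin of each term
$2^{-n}$. Call a vector \emph{sparse} if it has at most $\sqrt n$ nonzero
coordinates.

\begin{theorem}\label{refined}
In the setting of Theorem \ref{main}, let $S\subset[d]$. Let $\mathcal E_S$ be the
event that $\lambda_i$ has a sparse eigenvector for every $i\in S$, while for
every $i\notin S$ it has none and $\sigma_{\min}(A_n-\lambda_iI_n)\le\delta_i$. Then
\[
\PP(\mathcal E_S)\le e^{O(n^{0.95}\log^2n)}\,2^{-|S|n}\prod_{i\notin S}\delta_i+e^{-Cn}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
A rational eigenvalue $\lambda$ is an integer. Suppose it has a sparse
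eigenvector $v$, which we may take to be a primitive integer vector. Modulo $2$,
all coordinates of $Av=\lambda v$ are equal and one of them vanishes. Hence
$\lambda$ is even. Now sum the bound of Theorem \ref{refined}, with $C+1$ in
place of $C$, over the possible sets $S$.
\end{proof}

\subsection{Applications: prescribed eigenvalues and equal singular values}

\begin{corollary}\label{cor}
\textup{(a)} For fixed $d$, any $d$ distinct integers are simultaneously
eigenvalues of $A_n$ with probability at most $2^{-dn+o(n)}$. This is attained
by every subset of $\{-2,0,2\}$.

\textup{(b)} The probability that $A_n$ has a repeated rational singular value is
$(1/4+o(1))^n$.
\end{corollary}

\begin{proof}
The upper bound in (a) is Theorem \ref{main} with $\delta_i=0$. The vector
$e_1-e_2$ has eigenvalue $A_{11}-A_{12}\in\{-2,0,2\}$ if $A_{11}=A_{22}$ and
$A_{1j}=A_{2j}$ for $j>2$. Using disjoint pairs of rows gives both lower bounds.

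For the upper bound in (b), there are $2n+1$ possible integer eigenvalues, and
(a) handles a pair $\pm\lambda\ne0$. Suppose $\lambda$ is a multiple eigenvalue.
It is then an eigenvalue of every principal submatrix of size $n-1$. By Theorem
\ref{refined}, outside an event of probability $O(ne^{-2n})$ it has a sparse
eigenvector for $A$ and for each of these submatrices. Deleting a coordinate in
the support of the first vector produces two independent sparse vectors, to
which \eqref{sparse} below applies.
\end{proof}

Two limitations should be stated. The factor $e^{n^{0.96}}$ makes Theorem
\ref{main} empty at polynomial scales, so it complements \eqref{han} and does not
replace it. Also, Vu \cite[Section 8]{Vu} conjectures the rate $(1/4+o(1))^n$ for
an arbitrary repeated eigenvalue. We do not prove that conjecture, since our
argument needs rational locations.

\subsection{Proof techniques and main difficulties}
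The usual approach fixes a minor and exposes the last row. A nonempty event
depending on one row has probability at least $2^{-n}$, so a worst-case bound for
that row cannot give $2^{-dn}$.

We instead condition on the event and estimate how much entropy the matrix has
lost. Remove a set $I$ of about $n^{0.85}$ indices. Modulo one, the resolvents of
the remaining matrix define bilinear forms on a finite abelian group $\Gamma$. The
main step is to prove that the image of a coordinate vector in $\Gamma$ is almost
uniform. Adding an index hardly changes the entropy of the resolvent on average.
This forces the image of a row to have small doubling. Since $O(\log n)$ binary
dilates of rows fill $\Gamma$, small doubling forces almost full entropy.

After resampling a few entries, we show that small singular values confine such
images to a set of density about $\prod\delta_i$, which depends on the block
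$I\times I$. The block must therefore have lost $\sum\log(1/\delta_i)$ in entropy.
Sparse eigenvectors cause a loss outside the block, and the two losses add.

Cokernels with their discriminant forms are also central in \cite{OAI}, and
(G1), (G2) below are close to estimates used there. We obtain approximate
independence by pinning, as in \cite{Mon,RT}. The sumset inequalities are
approximate versions of those in \cite{KV,Tao,GGMT}. The proof of (G4) combines
Hal\'asz's method \cite{Hal} with counting in the spirit of \cite{FJLS,CJMS2}.

\subsection{Notation and preliminary facts}
Implied constants may depend on $d$ and $C$, and $\poly$ stands for $n^{O(1)}$.
We write $|\cdot|$ for the Euclidean norm, $e(x)=e^{2\pi ix}$, and $\den(G)$ for
the least common denominator of a rational matrix. Singular values are listed in
increasing order, $s_1\le s_2\le\cdots$. Scalars stand for multiples of the
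identity, and $X_V$ is the principal submatrix of $X$ on $V$.

Put $B=(\mathbf 1\mathbf 1^T-A)/2$, a uniform symmetric $0/1$ matrix. To a
location $\lambda$ we attach the reduced fraction $\mu=a/b=-\lambda/2$, with
$b\ge1$, and the matrices
\[
N=bB-a,\qquad M=B-\mu-\tfrac12\mathbf 1\mathbf 1^T=-\tfrac12(A-\lambda).
\]
A subscript $i$ refers to $\lambda_i$. For a collection $X$ of $m$ random bits,
its \emph{deficit} given $O$ is $\df(X\mid O)=m\log2-H(X\mid O)$. Deficits are
nonnegative and obey the chain rule.

\begin{fact}\label{facts}
\textup{(a)} A $k$-dimensional subspace of $\R^m$ has a set $J$ of $k$
\emph{pivots}, that is, it has a basis with entries in $[-1,1]$ which restricts
to the standard basis on $J$. \textup{(}Take a largest minor.\textup{)}

\textup{(b)} \textup{(Odlyzko \cite{Odl})} Over any field, an affine subspace of
codimension $k$ contains at most a proportion $2^{-k}$ of $\{0,1\}^m$.

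\textup{(c)} If each of $X_1,X_2$ determines $X_0$, then
$H(X_0)+H(X_1,X_2)\le H(X_1)+H(X_2)$.

\textup{(d)} For probability measures $\nu,\nu'$ and an event $F$, we have
$\nu(F)\log(1/\nu'(F))\le D_{\rm KL}(\nu\|\nu')+\log2$.
\end{fact}

Fix $k=O(1)$ and $I\subset[n]$. Consider the event that some $k$ independent
sparse vectors are annihilated by all rows of $A$ outside $I$ and outside their
supports. Choose the union of the supports, then rows spanning the restrictions
to it, and apply (b) to the remaining rows. This bounds the probability by
\begin{equation}\label{sparse}
2^{-k(n-|I|)}e^{O(\sqrt n\log n)}.
\end{equation}

\subsection{Plan of the paper}
Section \ref{s2} treats quadratic forms in a smooth integer vector. Section
\ref{s3} removes several events of probability $e^{-Cn}$. Section \ref{s4}
contains the entropy estimate, and Section \ref{s5} proves Theorem \ref{refined}.

\section{Small ball probability for rational quadratic forms}\label{s2}

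Let $Q$ be a sufficiently large fixed power of $n$. A random vector $y$ is
\emph{wide} if $y=y'+y''$, where $y',y''$ are independent and each is a sum of
$n^2$ independent uniform points of $\{-Q,\dots,Q\}^n$.

Suppose $\Lambda$ is a nonsingular integer matrix with entries at most $Q/n^2$ in
absolute value. If $\Lambda^T\theta\in\Z^n$ and $\theta\notin\Z^n$, then some
coordinate of $\theta$ is at distance at least $1/Q$ from $\Z$. Hence
\begin{equation}\label{wide}
|\E\, e(\theta\cdot y')|\le2^{-n^2}.
\end{equation}
In particular, modulo any lattice containing $\Lambda\Z^n$, the point
probabilities of $y'$ and of $y$ are within $2^{-n^2}$ of uniform. The same holds
on any subset of the coordinates.

\begin{proposition}\label{quad}
Let $T$ be a symmetric matrix commuting with an orthogonal projection $\Pi$.
Suppose both are rational, with entries and common denominator bounded by
$\poly$. Suppose that $G_i=(T-\mu_i)^{-1}\Pi$ exists and that
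$\den(G_i)\ge n^{cn}$ for each $i$, where $c>0$ is fixed. Let $q_i(y)-y^TG_iy$ be
arbitrary real affine functions. Then for wide $y$ and $e^{-O(n)}\le\rho_i\le1$,
\[
\PP\big(|q_i(y)|\le\rho_i\text{ for all }i\big)=O\Big(\prod_i\rho_i\Big).
\]
\end{proposition}

\begin{proof}
Choose an integer $1\le\kappa\le\poly$ clearing the denominators of $T$, $\Pi$ and
all $\mu_i$. Put $T_i=\kappa(T-\mu_i)$ and $\Lambda=\prod_iT_i$. Let
$G=\sum_ih_iG_i$, where $h$ is a nonzero integer vector of size $e^{O(n)}$. Then
$G\Lambda$ is integral, and modulo integer matrices
\[
G\prod_{j\ne i}T_j\equiv h_iG_i\prod_{j\ne i}\kappa(\mu_i-\mu_j).
\]
Therefore $\den(2G)\ge n^{cn/2}$. The lattice $\{x\in\Z^n:2Gx\in\Z^n\}$ contains
$\Lambda\Z^n$ and has index at least $\den(2G)$. Let $\tilde y'$ be an independent
copy of $y'$. Cauchy--Schwarz and \eqref{wide} give
\[
\Big|\E\, e\Big(\sum_ih_iq_i(y)\Big)\Big|^2
\le\E_{y',\tilde y'}\big|\E_{y''}e\big(2G(y'-\tilde y')\cdot y''\big)\big|
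\le n^{-cn/2}+2^{1-n^2}.
\]
Finally, majorize $\mathbf 1_{|q_i|\le\rho_i}$ by $O(\rho_i)$ times the Fej\'er
kernel of order $\lceil1/(4\rho_i)\rceil$ and expand the product. There are only
$e^{O(n)}$ frequencies, so the zero frequency dominates.
\end{proof}

\section{Reduction to generic events}\label{s3}

Put $r=\lceil n^{0.6}\rceil$ and $\beta=e^{-\sqrt n}$. Let $\eta$ have independent
symmetric entries in $\{0,\pm1\}$, each nonzero with probability $\alpha$. This
section proves the following.

\begin{proposition}\label{generic}
For every $C$ there is $R$ such that, for each $\lambda$ of height at most $n$ and
each $\alpha\in[n^{-0.16},n^{-0.1}]$, the following hold with probability at least
$1-e^{-Cn}$.
\begin{itemize}
\item[(G1)] Every principal submatrix of $N$ has fewer than $r$ singular values
below $n^{-5}$, and corank less than $r$ modulo every prime.
\item[(G2)] The greatest common divisor of the minors of $N$ of size $n-R$ lies
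in $[1,n^{n/10}]$.
\item[(G3)] $\prod_{j>R}s_j(M)\ge n^{0.39n}$.
\item[(G4)] If $\lambda$ has no sparse eigenvector, then every unit vector $w$ with
$|(A-\lambda)w|\le\beta$ satisfies $\PP_\eta(|\eta\cdot w|\le\beta)\le e^{-n^{0.2}}$.
\end{itemize}
\end{proposition}

The entries of $N$ are bounded by $4n$ and its minors by $n^{2n}$. Modulo a prime
dividing $b$ every $N_V$ is invertible, so such primes can be ignored.

\subsection{Coranks}
\begin{proof}[Proof of \textup{(G1)}]
Suppose $|N_Vu|\le n^{-5}|u|$ on an $r$-dimensional space with pivots $J$. Write
$N_V=\left(\begin{smallmatrix}N_0&X\\X^T&D\end{smallmatrix}\right)$ with $D=N_J$.
There is a matrix $W$ with $\|W\|\le n$ such that $N_0W-X$ and $X^TW-D$ have norm
at most $n^{-4}$. If $D',W'$ have the same property for the same $N_0,X$, then up to
errors $O(n^{-3})$,
\[
D\approx X^TW\approx W'^TN_0W\approx W'^TX\approx D'.
\]
So $D=D'$, and the probability for given $V,J$ is at most $2^{-r^2/2}$. Modulo a
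prime the same argument works with equalities. Primes above $n^{2n}$ give the
rational rank. A union bound yields $O(4^nn^{2n}2^{-r^2/2})$.
\end{proof}

\subsection{Minors}
We use two sufficient conditions for a set of rows to be exponentially small.

\begin{lemma}\label{growth}
Let $n/2\le m\le n$ and $\mathcal X\subset\{0,1\}^m$. Each of the following
implies $|\mathcal X|\le2^{m-n/300}$.
\begin{itemize}
\item[(a)] $\mathcal X$ lies in a sublattice of $\Z^m$ of index at least $n^{n/45}$
which contains $m$ independent vectors with entries bounded by $4n$.
\item[(b)] There is a nonsingular integer matrix $T$ with entries bounded by $4n$
such that $|T^{-1}x|\le\poly$ on $\mathcal X$, $|\det T|\le b^mn^{0.41m}$, and all
but $\gamma n$ singular values of $T$ exceed $bn^{0.49}$. Here $\gamma>0$ is a
sufficiently small constant.
\end{itemize}
\end{lemma}

\begin{proof}
Let $j=\lceil5\log_2n\rceil$. The sums $\sum_{l<j}2^lx_l$ with $x_l\in\mathcal X$
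are $|\mathcal X|^j$ distinct integer points of $[0,2^j)^m$. It suffices to show
that they form a proportion at most $n^{-n/50}$ of this box. In case (a), tiling
by a fundamental domain of diameter $O(n^3)$ bounds the proportion by
$2n^{-n/45}$.

In case (b), every translate of $T[0,1)^m$ by $T\Z^m$ contains exactly $|\det T|$
integer points. So the number of sums is at most the volume of
$\{y:|y|\le2^{j+1}\sqrt m,\ |T^{-1}y|\le\poly\}$. Use the second constraint in the
$\gamma n$ smallest singular directions and the first in the others. The
proportion is at most
\[
e^{O(n)}\poly^{\gamma n}|\det T|\,(bn^{0.49})^{-(m-\gamma n)}\le n^{-n/50}.\qedhere
\]
\end{proof}

For an integer matrix of size $m$ with invariant factors $d_1\mid\dots\mid d_m$,
let $t_R$ be the product of the nonzero $d_j$ with $j\le m-R$.

\begin{lemma}\label{torsion}
For every $C$ there is $R_0$ such that, with probability at least $1-e^{-Cn}$, we
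have $t_{R_0}(N_V)\le n^{n/10}$ whenever $|V|\ge n/2$.
\end{lemma}

\begin{proof}
By increasing $C$ we may fix $V$, of size $m$. We assume (G1). Choose $k$ large in
terms of $C$, and then $R_0\ge4k$ large in terms of $k$.

We first exclude that, over $\Q$ or some $\mathbb F_p$, a subspace of $\ker N_V$ of
dimension at least $R_0/4$ vanishes on a set $Z$ of $\lceil m/(8k)\rceil$
coordinates. Reveal $N_{V\setminus Z}$, and then the rows in $Z$ one at a time,
restricted to $V\setminus Z$. Over a fixed field, at most $r$ rows reduce the
common kernel. By Fact \ref{facts}(b), the probability that its dimension is still
at least $R_0/4$ after a further $\lfloor|Z|/2\rfloor$ rows is at most
$2^n2^{-R_0(|Z|/3)/4}$. Apply this over $\Q$ to the first half of the rows. If the
rational dimension has dropped below $R_0/4$, every remaining prime divides a
fixed nonzero minor. Apply the bound to the second half for these at most $n^2$
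primes. For large $R_0$, the sum over $Z$ is much smaller than $e^{-Cn}$.

Consequently, any given subspace of such a kernel of dimension at least $R_0/2$
projects onto $k$ uniformly random coordinates with probability at least $7/8$.

Suppose $t_{R_0}(N_V)>n^{n/10}$. Put $m'=\min(m-R_0,\operatorname{rank}N_V)$ and
$q=d_{m'}(N_V)$. If $p^e\,\|\,q$, the kernel modulo $p^e$ contains a free module of
rank $R_0$. By averaging there is a $k$-set $J$ onto which these modules project
for a set of primes accounting for at least half of $\log t_{R_0}$. If the rational
kernel has dimension at least $R_0/2$, we can require that it projects onto $J$
too. Let $q'$ be the part of $q$ supported on these primes and put
$N_0=N_{V\setminus J}$. Whatever the rational corank, we have
$\operatorname{rank}N_0\ge m'$.

The $k$ deleted columns of $B$, restricted to $V\setminus J$, lie in
$N_0\Z^{m-k}+q'\Z^{m-k}$. Enlarge this lattice by at most $m-k-m'$ unit vectors
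which complete the columns of $N_0$ to a spanning set. Invariant factors
interlace, so $d_j(N_V)\mid d_j(N_0)$. The enlarged lattice thus has index at least
\[
\prod_{j\le m'}\gcd(d_j(N_0),q')\ge n^{n/20}.
\]
Moreover $q'$ divides $d_{m'}(N_0)\in[1,n^{2n}]$, so by the divisor bound it has
$e^{O(n)}$ possible values given $N_0$, with an absolute implied constant. Lemma
\ref{growth}(a) bounds the probability by $n^ke^{O(n)}2^{-kn/300}$.
\end{proof}

\begin{proof}[Proof of \textup{(G2)} and \textup{(G3)}]
Assume (G1) and the conclusion of Lemma \ref{torsion}. For any fixed $\gamma>0$, with
probability $1-e^{-\Omega(n^2)}$ at most $\gamma n/2$ singular values of $N$ are at
most $bn^{0.49}$. This follows from the semicircle law and the concentration of
convex Lipschitz spectral statistics \cite[Theorem 1.1]{GZ}, since a tent function
is a difference of convex ones. Assume this as well.

Take a large constant $k\ge R_0$. It suffices to prove
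$\prod_{j>3k}s_j(B-\mu)\ge n^{2n/5}$, since then (G2) and (G3) hold with $R=3k+1$.
Suppose this fails. Let $J$ be pivots for the span of the $k$ smallest singular
vectors of $N$, and let $N_0=N_{[n]\setminus J}$ have singular values $s'_j$. By the
min--max principle, $s_k(N)\le s'_{2k}$ and $s'_j\le s_{j+k}(N)$. So each of the $k$
deleted columns of $B$ lies in
\[
\mathcal X=\{x\in\{0,1\}^{n-k}:|bx-N_0u|\le ns'_{2k}\text{ for some }|u|\le n\},
\]
which depends only on $N_0$. We show that Lemma \ref{growth} applies. The failure
probability is then at most $n^k2^{-kn/300}$.

Put $\ell=\max(2k,\operatorname{corank}N_0)\le r$. Delete the columns of $N_0$ at
pivots of its $\ell$ smallest singular vectors. The remaining columns have least
singular value at least $s'_{\ell+1}/\poly$. Complete them to a square matrix $T$
by the unit vectors at pivots of their orthogonal complement. Then
\[
s_1(T)\ge\min(1,s'_{\ell+1})/\poly,\qquad |\det T|\le\prod_{j>\ell}s'_j .
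\]
In the definition of $\mathcal X$ we may make $u$ vanish at the deleted columns, at
the price of $|u|\le\poly$ and an error $\poly\cdot s'_\ell$. Thus
$|T^{-1}x|\le\poly$ on $\mathcal X$. If $\ell=2k$, Lemma \ref{growth}(b) applies.

If $\ell>2k$, then $\mathcal X$ lies in the lattice of integer points of the column
space of $N_0$. Let the columns of $W$ be a basis of this lattice, of covolume
$\mathcal H$. We have $N_0=WS_0W^T$ with $S_0$ integral and
$|\det S_0|=t_{R_0}(N_0)\le n^{n/10}$. Hence
$\prod_{j>\ell}s'_j\le n^{n/10}\mathcal H^2$. If $\mathcal H\le n^{n/40}$, Lemma
\ref{growth}(b) applies again. Otherwise some maximal minor of $W$ exceeds
$n^{n/45}$ in absolute value. Adjoining the $\ell$ complementary unit vectors gives
a lattice as in Lemma \ref{growth}(a).
\end{proof}

\subsection{Approximate eigenvectors}
\begin{proof}[Proof of \textup{(G4)}]
Suppose $w$ violates the conclusion. We first replace it by an integer
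eigenvector. Let $J$ be a maximal set such that $|\sum_{j\in J}c_jw_j|>2\beta$ for
all nonzero $c\in\{0,\pm1\}^J$. Given the support of $\eta$ and its entries outside
$J$, at most one choice of signs gives $|\eta\cdot w|\le\beta$. Hence
$(1-\alpha/2)^{|J|}\ge e^{-n^{0.2}}$, and $|J|\le2n^{0.36}$.

By maximality, $\|w-Ww_J\|_\infty\le2\beta$ for some $W\in\{0,\pm1\}^{n\times J}$
equal to the identity on $J$. Consider the integer matrix whose rows are those of
$2bMW$, together with $c^TW$ for all $c\in\{0,\pm1\}^n$ with $|c\cdot w|\le\beta$.
It maps $w_J$ to a vector with entries at most $\poly\cdot\beta$. As
$\poly^{|J|}\beta=o(1)$, Cramer's rule shows that it does not have full column
rank. We obtain an integer eigenvector $v$ with
\[
\|v\|_\infty\le e^{n^{0.37}},\qquad \PP(\eta\cdot v=0)\ge e^{-n^{0.2}}.
\]
It is not sparse. At the cost of a factor $e^{o(n)}$, assume its first
$m=\lfloor\sqrt n\rfloor$ coordinates are nonzero.

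For $i>m$ put $p_i(x)=\PP(\sum_{j<i}\eta_jv_j=x)$ and $p_i=p_i(0)=\max_xp_i(x)$.
The $p_i$ are nonincreasing and at least $e^{-n^{0.2}}$. Let $q_i$ be the largest
atom of $\sum_{j<i}\pm v_j$. Exposing rows in decreasing order gives
$\PP(Av=\lambda v)\le\prod_{i>m}q_i$.

Let $f(\theta)=\sum_{j<i}\|v_j\theta\|_{\R/\Z}^2$. Fourier inversion gives
$q_i\le\int_0^1e^{-f}$ and $p_i\ge\int_0^1e^{-40\alpha f}$. Fix a large integer
$k$. The $k$-fold sumset of $\{f\le t\}$ lies in $\{f\le k^2t\}$, which has measure
less than one when $k^2t<m/12$, because $\int f\ge m/12$. For such $t$, Kneser's
inequality on the circle gives $|\{f\le k^2t\}|\ge k|\{f\le t\}|$. Therefore
\[
q_i\le k^{-1}\int_0^1e^{-f/k^2}+e^{-m/(12k^2)}\le 2p_i/k.
\]
Call $i$ exceptional if $p_i(v_i)<p_i/2$. Then $p_{i+1}\le(1-\alpha/2)p_i$, so at
most $2n^{0.36}$ indices are exceptional. At any other index, $v_i$ has at most
$2/p_i$ possible values given the earlier coordinates. Summing $\prod_i(2p_i/k)$
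over $v_n,v_{n-1},\dots$ and over the exceptional set gives $(4/k)^ne^{o(n)}$.
\end{proof}

\section{Entropy estimates for the resolvent}\label{s4}

In this section $B$ has any law which is invariant under simultaneous permutations
of rows and columns, has $\df(B)\le Cn$, and is supported on matrices satisfying
(G1) at all $d$ locations.

Independently of $B$ and of one another, choose uniformly
\[
Y\in\{\pm1\}^{n\times\lceil n^{0.7}\rceil},\qquad
Y'\in\{0,1\}^{n\times\lceil n^{0.8}\rceil},\qquad z\in\{1,\dots,n^{10}\}.
\]
From now on all entropies are conditional on $Y,Y',z$. For $V\subset[n]$, write
$Y_V,Y'_V$ for the rows in $V$, and put
\[
\tilde B=B_V+zY_VY_V^T,\qquad \Lambda_V=\prod_{i=1}^d(b_i\tilde B-a_i).
\]
Call $V$ \emph{regular} if $\|(\tilde B-\mu_i)^{-1}\|\le n^{45}$ for all $i$ and
the columns of $Y'_V$ generate $\Z^V/\Lambda_V\Z^V$. For regular $V$ and
$x,x'\in\Z^V$ define
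\[
\langle x,x'\rangle=\big(x^T\tilde B^k\Lambda_V^{-1}x'\big)_{0\le k<d},\qquad
\xi(x)=Y_V'^T\Lambda_V^{-1}x\pmod 1 .
\]
For irregular $V$ set both to zero. The vector $\langle x,x'\rangle$ is a fixed
invertible linear image of $(x^T(\tilde B-\mu_i)^{-1}x')_i$. Let
\[
\Gamma=\xi(\Z^V),\qquad h_V=\E\log|\Gamma|.
\]
We always have $\log|\Gamma|=O(n\log n)$. Let $\G(x_1,\dots,x_k)$ be the array of
all $\langle x,x'\rangle$, where $x,x'$ range over $\mathbf 1$, the columns of $Y_V$
and $Y'_V$, and $x_1,\dots,x_k$. Finally put
\[
K=\lceil n^{0.9}\rceil,\qquad \omega=n^{0.95}\log^2n .
\]

\begin{proposition}\label{entropy}
For $V=[t_1]$ with $t_1\ge0.9n$,
\[
H\big(\xi(e_1),\dots,\xi(e_K)\mid\G(\emptyset)\big)\ge K\big(h_V-O(\omega)\big).
\]
\end{proposition}

\subsection{Two preparatory lemmas}

\begin{lemma}\label{regular}
A given set $V$ is regular with probability at least $1-n^{-5}$.
\end{lemma}

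\begin{proof}
Fix $B$. By (G1), the singular values of $B_V-\mu_i$ below $n^{-7}$ correspond to a
space of dimension less than $r$. With probability $1-e^{-\Omega(n^{0.7})}$ we have
$|Y_V^Tu|\ge|u|$ on this space \cite[Theorem 4.6.1]{Ver}. Then
$\max(|(B_V-\mu_i)u|,|Y_V^Tu|)\ge n^{-10}$ for all unit $u$.

Let $z$ vary in $[1,n^{10}]$. A unit eigenvector of $\tilde B-\mu_i$ whose
eigenvalue has modulus at most $n^{-11}$ must satisfy $|Y_V^Tu|\ge n^{-22}$. So each
eigenvalue is nondecreasing in $z$, and grows at rate at least $n^{-44}$ while in
that range. It lies in $[-n^{-45},n^{-45}]$ for at most one integer $z$. This
excludes at most $dn$ values of $z$.

At most $n^2$ primes divide $\det\Lambda_V$, and modulo each the corank of
$\Lambda_V$ is $O(n^{0.7})$ by (G1). Each column of $Y'_V$ leaves a given proper
subspace with probability at least $1/2$. So these columns generate the cokernel
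with probability $1-e^{-\Omega(n^{0.8})}$.
\end{proof}

\begin{lemma}\label{cost}
\textup{(a)} $\G(\emptyset)$ determines $\Gamma$, and $H(\G(\emptyset))=O(n^{1.8}\log n)$.

\textup{(b)} $\G(x_1,\dots,x_k,x)$ determines $\xi(x)$. Conversely, it is
determined modulo one by $\xi(x)$ and $\G(x_1,\dots,x_k)$. If the vectors have norm
at most $\poly$, its remaining entropy is $O((k+n^{0.8})\log n)$.
\end{lemma}

\begin{proof}
We may assume $V$ is regular. Since the columns $y'_j$ of $Y'_V$ generate the
cokernel, $\xi$ has kernel $\Lambda_V\Z^V$ and the $\xi(y'_j)$ generate $\Gamma$. If
$\xi(x)=\sum_jc_j\xi(y'_j)$, then
$\langle x,x'\rangle\equiv\sum_jc_j\langle y'_j,x'\rangle$ modulo one for every
$x'$. Integer parts are bounded by $\poly$. This proves (b).

For (a), the Hermite normal form of the annihilator shows that there are
$e^{O(n^{1.8}\log n)}$ possibilities for $\Gamma$. The $O(n^{0.8})$ elements
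$\xi(\tilde B^kx)\in\Gamma$, with $k<d$ and $x$ in the list defining
$\G(\emptyset)$, determine $\G(\emptyset)$ modulo one. Its integer parts cost
$O(n^{1.6}\log n)$.
\end{proof}

\subsection{Adding one index}
Work with $V=[t]$, and let $x_t=(B_{t+1,j})_{j\le t}$ be the next row. Put
\begin{gather*}
P_{t,k}=\G(e_1,\dots,e_k),\qquad F_{t,k}=H(P_{t,k}),\\
u_{t,k}=H(\xi(e_{k+1})\mid P_{t,k}),\qquad v_{t,k}=H(\xi(x_t)\mid P_{t,k}).
\end{gather*}
By permutation invariance, $u_{t,k}$ is nonincreasing in $k$. It is at most
$h_{[t]}$. For $k=O(K)$ we have
\begin{equation}\label{steps}
F_{t,k+1}-F_{t,k}=u_{t,k}+O(K\log n),\qquad
F_{t+1,k+1}-F_{t,k}=v_{t,k}+O(K\log n).
\end{equation}
The first identity is Lemma \ref{cost}. For the second, $F_{t+1,k+1}$ is the
entropy of $\G(e_1,\dots,e_k,e_{t+1})$ on $[t+1]$. If $[t]$ and $[t+1]$ are regular,
the Schur complement formula converts this array into $\G(e_1,\dots,e_k,x_t)$ on
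$[t]$ and back, given the bit $B_{t+1,t+1}$. Irregularity contributes $O(1)$, by
Lemma \ref{regular} and Fano's inequality.

Let
\[
\tau_t=\df(x_t\mid B_{[t]}),\qquad
\phi_{t,k}=\df\big(B_{t+1,k+1}\mid B_{[t]},(B_{t+1,j})_{k+1<j\le t}\big).
\]
The chain rule gives $\sum_k\phi_{t,k}=\tau_t$ and $\sum_t\tau_t\le Cn$. With
$K'=\lfloor\sqrt K\rfloor$, define
\[
\err_{t,k}=u_{t,k}-u_{t,k+K'}+n\log n\sqrt{\phi_{t,k}}+K.
\]

\begin{lemma}\label{onestep}
For $n/2\le t<n$ and $k\le2K$,
\[
v_{t,k}\ge u_{t,k}-O(\err_{t,k}),\qquad
h_{[t]}\le u_{t,k}+O(\log n)\big(v_{t,k}-u_{t,k}+O(\err_{t,k})+\tau_t\big).
\]
\end{lemma}

\begin{proof}
We drop the subscripts. For random integer vectors, abbreviate
$H(\xi(y)\mid P_{t,k})$ to $H(y)$, and likewise for joint and conditional
entropies. Let $x$ be $x_t$ with its first $k$ coordinates set to zero, so that
$H(x)=v+O(K)$. A \emph{probe} is a vector $w=\pm e_j$, with a uniform sign and $j$
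uniform in $(k,t]$, independent of all objects chosen before it.

\emph{Step 1: probes are almost independent.} We have $H(w)=u+O(\log n)$. For $K'$
probes, the chain rule gives $H(w_1,\dots,w_{K'})\ge K'(u_{t,k+K'}-O(K'\log n))$,
where the error accounts for repeated indices. For any earlier $y,y'$,
\[
K'H(w\mid y,y')\ge H(w_1,\dots,w_{K'}\mid y,y')\ge H(w_1,\dots,w_{K'})-O(n\log n).
\]
Hence
\begin{equation}\label{ind}
H(w\mid y,y')\ge u-O(\err).
\end{equation}
Define $\|y\|=H(y+w)-u$, with a fresh probe $w$. By \eqref{ind},
\begin{equation}\label{norm}
H(y)\le H(y\mid w)+O(\err)\le u+\|y\|+O(\err).
\end{equation}
For any $y,y',w'$ and any integer $c$, Fact \ref{facts}(c) applied to the pairs
$(y+w',y'-cw')$ and $(y,y')$ gives
\begin{equation}\label{triangle}
H(cy+y')\le H(y+w')+H(y'-cw')-H(w'\mid y,y').
\end{equation}

\emph{Step 2: flipping entries.} For a probe $w=\pm e_j$ put
$\bar w=(1-2x(j))e_j$. Adding $\bar w$ flips one entry of $x$. Since
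$\bar w=\pm w$, the bound \eqref{ind} also holds for $\bar w$. Let $w'$ be a second
probe. By Pinsker's inequality and permutation invariance, the following hold
jointly with $B_{[t]}$, up to total variation $O(\sqrt\phi+1/n)$: the vectors
$x+\bar w$ and $x+\bar w+\bar w'$ have the law of $x$, and the pairs
$(\bar w,\bar w')$ and $(w,\bar w')$ have the law of $(w,w')$. By Fano's
inequality the corresponding entropies differ by $O(\err)$.

Thus $v\ge H(x+\bar w)-O(\err)\ge H(\bar w\mid x)-O(\err)\ge u-O(\err)$, which is
the first assertion. Next, by two uses of \eqref{ind},
\[
H(w+w')\le H(\bar w+\bar w'\mid x)+O(\err)\le H(x+\bar w+\bar w')+O(\err)\le v+O(\err).
\]
By \eqref{triangle}, $H(x+w)\le H(x+\bar w')+H(w-\bar w')-u+O(\err)$. We conclude that
\begin{equation}\label{small}
\|w\|\le v-u+O(\err),\qquad \|x\|\le2(v-u)+O(\err).
\end{equation}

\emph{Step 3: doubling.} Replace $y'$ by $y'+w$ in \eqref{triangle}, with fresh
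probes $w,w'$. This gives $\|cy+y'\|\le\|y\|+\|y'-cw'\|+O(\err)$. By \eqref{ind},
$H(y',cw',w)\ge H(y')+H(cw')+u-O(\err)$. So Fact \ref{facts}(c), applied to
$(y'+w,cw')$ and $(y',w-cw')$, gives $\|y'-cw'\|\le\|y'\|+\|cw'\|+O(\err)$.
Therefore, for arbitrarily dependent $y,y'$,
\[
\|cy+y'\|\le\|y\|+\|y'\|+\|cw\|+O(\err).
\]
The case $c=1$ yields $\|2w\|\le3\|w\|+O(\err)$, and then the case $c=2$ yields
\begin{equation}\label{double}
\|2y+y'\|\le\|y\|+\|y'\|+3\|w\|+O(\err).
\end{equation}

\emph{Step 4: filling the group.} Let $y=\sum_{l<j}2^lx^{(l)}$, where the $x^{(l)}$
are conditionally independent copies of $x$ given $B_{[t]}$, and $j$ is a large
multiple of $\log n$. By \eqref{norm}, \eqref{small} and \eqref{double},
\[
H(y)\le u+j\big(5(v-u)+O(\err)\big).
\]
The binary digits of $y$ are the $x^{(l)}$. So, given $B_{[t]}$, the law of $y$ has
average relative entropy at most $j(\tau+2K)$ with respect to the uniform law on
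$\{0,\dots,2^j-1\}^t$. Under the latter, $\xi$ takes each value with probability at
most $2/|\Gamma|$, because $\Lambda_{[t]}$ has entries bounded by $\poly$. By data
processing, $H(y)\ge h_{[t]}-j(\tau+2K)-1$. Comparing the two bounds finishes the
proof.
\end{proof}

\subsection{Averaging}
\begin{proof}[Proof of Proposition \ref{entropy}]
Let $T=\lceil n^{0.95}\rceil$, and average over $t_1-T\le t<t_1$ and $K<k\le2K$.
The average of $\tau_t$ is $O(n^{0.05})$. The average of $\err_{t,k}$ is $O(K)$, by
telescoping and Cauchy--Schwarz. By \eqref{steps},
\begin{equation}\label{tele}
F_{t+1,k+1}-F_{t,k+1}=v_{t,k}-u_{t,k}+O(K\log n).
\end{equation}
Since $0\le F_{t,k+1}=O(Kn\log n)$, the average of $v_{t,k}-u_{t,k}$ is
$O(n^{0.95}\log n)$. By Lemma \ref{onestep}, the average of $h_{[t]}-u_{t,k}$ is
$O(\omega)$. These differences are nonnegative and nondecreasing in $k$. So the
first identity in \eqref{steps} shows that, on average,
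$F_{t,k+1}\ge(k+1)h_{[t]}-O(K\omega)$.

We now pass from $t$ to $t_1$. By \eqref{tele} and the first assertion of Lemma
\ref{onestep}, on average $F_{t_1,k+1}\ge F_{t,k+1}-O(TK\log n)$. The determinants
at consecutive regular levels differ by a factor at most $\poly$, so
$h_{[t]}\ge h_V-O(T\log n)$. Hence some $k\in(K,2K]$ satisfies
$F_{t_1,k+1}\ge(k+1)h_V-O(K\omega)$. On the other hand, Lemma \ref{cost} gives
\[
F_{t_1,k+1}\le H\big(\xi(e_1),\dots,\xi(e_K)\mid\G(\emptyset)\big)
+(k+1-K)h_V+O(n^{1.8}\log n).\qedhere
\]
\end{proof}

\section{Resampling and proof completion}\label{s5}

We prove Theorem \ref{refined}. Since $C$ is arbitrary, an error $O(e^{-Cn})$ is
enough. Take $R$ from Proposition \ref{generic} and put
$\ell=\lfloor n^{0.85}/(2R)\rfloor$ and $\alpha=\ell/(2n)$. Let $\mathcal E$ be the
intersection of $\mathcal E_S$ with (G1)--(G4) at all locations. We may assume
$s:=\log(1/\PP(\mathcal E))\le Cn$.

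Condition on $\mathcal E$. Then $\df(B)=s$ and Section \ref{s4} applies. Call
$i\notin S$ \emph{active} if $\delta_i\le\beta^{2R+2}$, and put
$g_i=\min(\log(1/\delta_i),2Cn)$. We will show
\begin{equation}\label{goal}
s\ge|S|\,n\log2+\sum_{i\text{ active}}g_i-O(\omega).
\end{equation}
This proves the theorem. Indeed, $s\le Cn$ rules out $g_i=2Cn$, and every inactive
$i\notin S$ has $\delta_i\ge e^{-O(\sqrt n)}$.

\subsection{Resampling a few entries}
Let $s(k)$ be the deficit of a principal $k\times k$ block given all other entries.
It is nondecreasing and at most $s$. Hence we can fix $L\in[n^{0.85},2n^{0.85}]$
with $s(L+2R)-s(L)=O(n^{0.15})$. The deficit of the entries outside an $L\times L$
block is $s-s(L)$. Eigenvectors for distinct eigenvalues are independent, so
\eqref{sparse} gives
\begin{equation}\label{outside}
s-s(L)\ge|S|\,n\log2-O(L).
\end{equation}

Independently of everything else, choose independent uniform $\ell$-sets
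$I_1,\dots,I_{2R}$ and indices $j_1,\dots,j_{2R}$. Condition on the indices being
distinct and outside these sets, an event of probability $1-o(1)$. Choose an
$L$-set $I$ containing all $I_l$ and no $j_l$, and put $V=[n]\setminus I$. Entropies
are now also conditional on these choices.

Split the entries of $B$ into the block $D=B_I$, the entries $T$ in
$\bigcup_lI_l\times\{j_l\}$, and the remaining entries $O$. Let $T^*$ be a fresh
sample from the law of $T$ given $O$, and let $B^*$ have entries $D,T^*,O$. Then
\begin{equation}\label{move}
B=B^*+\sum_{l=1}^{2R}(e_{j_l}\eps_l^T+\eps_le_{j_l}^T),\qquad\eps_l\in\{0,\pm1\}^{I_l}.
\end{equation}
By the chain rule,
\begin{equation}\label{free}
\df(T^*\mid B)=\df(T\mid O)\le s(L+2R)-s(L)=O(n^{0.15}).
\end{equation}

Let $\G^*$ be the array $\G$ of the columns of $B^*_{V\times I}$, and let
$U=(\xi(e_{j_l}))_{l\le2R}$. Lemma \ref{cost} gives
$H(\G^*\mid\G(\emptyset))=O(Ln\log n)$. Split the coordinates in Proposition
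\ref{entropy} into groups of size $2R$. Since $(O,T^*)$ has the law of $(O,T)$, all
groups have the same entropy given $\G^*$. Subadditivity yields
$H(U\mid\G^*)\ge2Rh_V-O(\omega)$. Both $U$ and $\G^*$ are functions of $(O,T^*)$,
whose mutual information with $D$ is at most $s(L)$. Thus
\begin{equation}\label{lower}
H(U\mid\G^*,D)\ge2Rh_V-s(L)-O(\omega).
\end{equation}
It remains to bound the left side from above.

\subsection{Bordered determinants}
For $n\times k$ matrices $X,X'$ put
\[
\Phi_{i,k}(X;X')=\det\begin{pmatrix}M_i&X'\\X^T&0\end{pmatrix}.
\]
For invertible $M_i$ this is $\pm\det M_i\det(X^TM_i^{-1}X')$. By continuity, its
maximal modulus over unit columns is $\prod_{j>k}s_j(M_i)$ for every $M_i$. Write
$\eps$ for the matrix with columns $\eps_l$.

\begin{lemma}\label{border}
With probability $1-O(n^{-0.05})$ there is a unitriangular integer matrix $\Theta$
with entries $O(1)$ and the following property. Let $\eps'_l$ be the columns of
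$\eps\Theta$, and put
$\Delta_{i,l}=\Phi_{i,l}(\eps'_1,\dots,\eps'_l;\eps'_1,\dots,\eps'_l)$. For each active
$i$ there is $k\le R$ such that
\[
|\Delta_{i,k}|\ge n^{n/3},\qquad |\Delta_{i,0}|\le\delta_ie^{O(\sqrt n)}|\Delta_{i,k}|.
\]
\end{lemma}

\begin{proof}
Fix an active $i$. Let $k\ge1$ be the number of $j\le R$ with
$s_j(M_i)\le\beta^{2R+2}$, and put $p=\prod_{j>k}s_j(M_i)$. Then
$|\det M_i|\le\delta_ip$, and $p\ge n^{0.38n}$ by (G3).

Insert $\eps_1,\dots,\eps_{2k}$ successively into the $2k$ slots of $\Phi_{i,k}$. Let
$p_l$ be the maximal modulus over unit vectors in the slots still empty after $l$
steps, so $p_0=p$. Suppose $p_l\ge(\beta/2)^lp$. Fix maximizers in all empty slots
but the next. The resulting linear form is given by a vector $w$ of cofactors, with
$|w|=p_l$. Cofactor expansion expresses $M_iw$ as a combination of the vectors in
the opposite $k$ slots, whose coefficients are values of $\pm\Phi_{i,k-1}$. Hence
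\[
|M_iw|\le\poly\cdot s_k(M_i)\,p\le\beta|w|/2 ,
\]
and (G4) applies to $\hat w=w/|w|$. Moreover
$p_{l+1}\ge|\eps_{l+1}\cdot\hat w|\,p_l$.

Suppose for the moment that $T^*$ is uniform and independent of $B$, and drop the
conditioning on the $I_l,j_l$. The vector $\hat w$ depends only on $B$ and
$\eps_1,\dots,\eps_l$. The difference of two uniform $0/1$ vectors on a random
$\ell$-set has the law of $\eta$ conditioned on an event of probability at least
$1/(n+1)$. So Cauchy--Schwarz and (G4) give
\[
\PP\big(|\eps_{l+1}\cdot\hat w|\le\beta/2\big)\le\big((n+1)e^{-n^{0.2}}\big)^{1/2}.
\]
Restoring the conditioning costs a factor at most $2$. By \eqref{free} and Fact
\ref{facts}(d), under the true law we have $p_{2k}\ge(\beta/2)^{2R}p$ for all active
$i$, with probability $1-O(n^{-0.05})$.

Any $k\times k$ minor of the symmetric matrix $\eps^TM_i^{-1}\eps$ is bounded by the
product of its $k$ largest singular values. Hence
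$|\Phi_{i,k}(\eps W;\eps W)|\ge p_{2k}$ for some $W$ with $k$ orthonormal columns. This
extends to singular $M_i$ by continuity. Now take for $W$ the first $k$ columns of a
variable lower unitriangular matrix $\Theta$. Their spans are dense in the
Grassmannian. By equivalence of norms on quadratic forms in the Pl\"ucker
coordinates, modulo those vanishing on the Grassmannian, we obtain a polynomial in
$\Theta$ of bounded degree and of norm $\Omega(p_{2k})$. Normalize these polynomials
for the active $i$ and multiply them. The product is bounded away from zero at some
point of a bounded integer grid, and hence so is each factor. At this point
$|\Delta_{i,k}|\ge e^{-O(\sqrt n)}p$ for every active $i$.
\end{proof}

If the event of the lemma fails, set $\Theta$ equal to the identity. For active $i$
and $1\le l\le2R$, put
\[
g_{i,l}=\big\lfloor\min\big(\log^+|\Delta_{i,l}/\Delta_{i,l-1}|,\,2Cn\big)\big\rfloor
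\]
if the event of the lemma holds, $V$ is regular and $|\Delta_{i,l}|\ge n^{n/5}$. A
zero denominator gives the value $\lfloor2Cn\rfloor$. In all other cases put
$g_{i,l}=0$. Descend from $l=k$. Until the cap $2Cn$ is reached, the determinants
remain above $n^{n/5}$. Therefore
\begin{equation}\label{gains}
\sum_l\E g_{i,l}\ge g_i-O(n^{0.95}).
\end{equation}

\begin{lemma}\label{denominator}
Suppose $|\Delta_{i,l}|\ge n^{n/5}$. Let $G_i$ be the upper left $n\times n$ block of
the inverse of the matrix defining $\Delta_{i,l}$. Then $\den(G_i)\ge n^{cn}$, where
$c=c(R)>0$.
\end{lemma}

\begin{proof}
With $X=(\eps'_1,\dots,\eps'_l)$, consider the integer matrix
\[
\hat N=\begin{pmatrix}N_i&b_i\mathbf 1&X\\b_i\mathbf 1^T&2b_i&0\\X^T&0&0\end{pmatrix}.
\]
Eliminating the middle index gives $|\det\hat N|=2b_i^{\,n-l+1}|\Delta_{i,l}|\ge n^{n/5}$.
The blocks of $\hat N^{-1}$ are expressions of bounded degree in integer matrices,
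$(X^TX)^{-1}$ and $1/(2b_i)$, and are affine in $G_i$. So every invariant factor of
$\hat N$ is at most $\poly\cdot\den(G_i)$. As $N_i$ is a submatrix, (G2) bounds the
product of the first $n-R$ invariant factors by $n^{n/10}$. There are at most $3R+1$
others.
\end{proof}

\subsection{Completing the proof}
Rewrite \eqref{move} as $B=B^*+\sum_l(y_l\eps_l'^T+\eps'_ly_l^T)$. The vectors
$y_l\in\Z^V$ are obtained from the $e_{j_l}$ by the unimodular matrix
$\Theta^{-T}$. Let $\mathcal F_l$ consist of $D,\eps,\Theta$, the numbers
$(g_{i,l})_i$, and the array $\G$ of the columns of $B^*_{V\times I}$ together with
$y_{l+1},\dots,y_{2R}$. By the chain rule and Lemma \ref{cost},
\begin{equation}\label{chain}
H(U\mid\G^*,D)\le\sum_{l=1}^{2R}H(\xi(y_l)\mid\mathcal F_l)+O(L\log n).
\end{equation}

\begin{lemma}\label{count}
Given $\mathcal F_l$, the element $\xi(y_l)$ has at most
$|\Gamma|\exp(-\sum_ig_{i,l}+O(L\log n))$ possible values.
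\end{lemma}

\begin{proof}
Consider only the $i$ with $g_{i,l}>0$. If there are none, the claim is trivial.
Row and column operations show that $\Delta_{i,l}$ does not change when
$y_1,\dots,y_l$ are replaced by zero. Let $\hat M_i$ be the bordered matrix after
this replacement. For symmetric $X$, two Schur expansions of
$\left(\begin{smallmatrix}X&w&y\\w^T&0&-1\\y^T&-1&0\end{smallmatrix}\right)$ give
\[
\det(X+yw^T+wy^T)=\det\begin{pmatrix}X&w\\w^T&0\end{pmatrix}\cdot
\begin{pmatrix}y\\-1\end{pmatrix}^{T}
\begin{pmatrix}X&w\\w^T&0\end{pmatrix}^{-1}\begin{pmatrix}y\\-1\end{pmatrix}.
\]
Hence $\Delta_{i,l-1}/\Delta_{i,l}=\hat y^T\hat M_i^{-1}\hat y$, where
$\hat y=(y_l,0,\dots,0,-1)$.

The matrix $\hat M_i$ is obtained from $\tilde B-\mu_i$ by a low rank perturbation
and by bordering. Both operations use only vectors whose array $\G$ belongs to
$\mathcal F_l$, with known coefficients. For $y\in\Z^V$, let $\mathbf r(y)$ list the
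pairings $\langle y,\cdot\rangle$ with the $O(L)$ vectors in that array. The Woodbury
and Schur formulas give, for every $y$ in place of $y_l$,
\begin{equation}\label{ratio}
\hat y^T\hat M_i^{-1}\hat y=y^T(\tilde B-\mu_i)^{-1}y+Q_i(\mathbf r(y)).
\end{equation}
Here $Q_i$ is a polynomial of degree at most two determined by $\mathcal F_l$, and the
first term is a fixed linear function of $\langle y,y\rangle$.

Let $\mathcal B\subset\Gamma$ be the set of possible values of $\xi(y_l)$. Fix one
outcome with the given value of $\mathcal F_l$, and use it to compute $\xi$ and
$\langle\cdot,\cdot\rangle$. Let $y$ be wide, and let $y_V$ be its restriction to $V$.
By \eqref{wide},
\[
\PP(\xi(y_V)\in\mathcal B)\ge|\mathcal B|/(2|\Gamma|).
\]
Suppose $\xi(y_V)\in\mathcal B$. By Lemma \ref{cost}(b), the list
$(\mathbf r(y_V),\langle y_V,y_V\rangle)$ differs by an integer vector from the
corresponding list for $y_l$ in some outcome with the same $\mathcal F_l$. This vector
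has entries bounded by $\poly$, so there are $\poly^{L}$ choices for it. After
translating the list by it, the right side of \eqref{ratio} has modulus at most
$e^{-g_{i,l}}$ for each $i$.

For a fixed translation, this right side is $y_V^TG_iy_V$ plus an affine function of
$y_V$, with $G_i$ as in Lemma \ref{denominator}. Let $\Pi$ be the orthogonal projection
onto $\{\eps'_1,\dots,\eps'_l\}^\perp$. Then
\[
G_i=\big(\Pi(B-\tfrac12\mathbf 1\mathbf 1^T)\Pi+n^2(1-\Pi)-\mu_i\big)^{-1}\Pi ,
\]
so Proposition \ref{quad} applies. To replace $y$ by $y_V$ in that proposition,
condition on $y_I=0$, which has probability at least $\poly^{-L}$. Summing over the
translations gives $\PP(\xi(y_V)\in\mathcal B)\le\poly^L\exp(-\sum_ig_{i,l})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refined}]
By \eqref{chain}, Lemma \ref{count} and \eqref{gains},
\[
H(U\mid\G^*,D)\le2Rh_V-\sum_{i\text{ active}}g_i+O(\omega).
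\]
Comparison with \eqref{lower} gives $s(L)\ge\sum_{i\text{ active}}g_i-O(\omega)$.
Adding \eqref{outside} proves \eqref{goal}.
\end{proof}

\end{document}
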